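\documentclass[pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Maximum Critical Temperature of the Density-Wave State\\ in Multicomponent Fermion Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the half-filled attractive Hubbard model with $N$ components on the hypercubic lattice in $d\ge2$ dimensions. We prove that the density-wave critical temperature, maximized over the interaction strength, is asymptotic to $c_d\,t\sqrt N$ for large $N$, where $t$ is the hopping integral. The constant is obtained exactly in terms of the critical coupling of the Ising model, and is $c_2=0.3475\ldots$ on the square lattice. The whole phase boundary on this temperature scale is determined in closed form. We also prove that no on-site density interaction gives a critical temperature of higher order than $t\sqrt N$.
\end{abstract}

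\maketitle

\section{Introduction}

Ytterbium and strontium atoms provide Fermi gases with six and ten equivalent components (colors)~\cite{Yb,Sr}. When two-component fermions are placed in an optical lattice, they order only at a fraction of the hopping energy $t$. It is therefore natural to ask how much the ordering temperature can be raised by increasing the number $N$ of colors.

Yanatori and Koga~\cite{YK} addressed this question with dynamical mean-field theory (DMFT) and the non-crossing approximation. They found that the maximum critical temperature $T_{\max}$ of the density-wave (DW) state increases from $N=2$ to $N=6$ by a factor of $2.2$, and they expected the trend to survive in three dimensions. A later DMFT study, using a quantum Monte Carlo solver, also found an increase up to $N=6$~\cite{KY}. In two dimensions, DW transitions have been simulated for the SU(3) Hubbard model~\cite{Li} and for the SU($N$) Holstein model with $N\le12$~\cite{Feng}. An enhancement by degeneracy is also known for Falicov--Kimball mixtures~\cite{Najafi}. On the analytical side, a large-$N$ saddle point gives $T_c\propto NU$ on rings of a few sites~\cite{Herviou}, and ground-state DW order has been proved on lattices with unequal sublattices~\cite{Yoshida}. To our knowledge, the growth law of $T_{\max}$ has not been established in any dimension, nor has its unboundedness.

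Here we determine this law for the lattice model itself, without a mean-field or impurity approximation. For every $d\ge2$ we prove
\begin{equation}
T_{\max}(N)=t\sqrt{\frac{h_*N}{8K_c}}\,\Big[1+O\big(N^{-1/(8d)}\big)\Big],\qquad
h_*=\max_{y>0}\Big(\frac{\tanh y}{y}-\frac1{\cosh^2y}\Big)=0.4257\ldots,
\label{main}
\end{equation}
where $K_c$ is the critical coupling of the $d$-dimensional Ising model. A scale $\sqrt N$ is familiar from the Mott transition at large degeneracy~\cite{Florens}. In the present problem it comes from an Ising coupling of order $Nt^2/T^2$ between the charges on neighboring sites.

In \S\ref{s2}, we define the model and derive an expansion in fermion loops. In \S\ref{s3}, we bound its correlations on both sides by Ising correlations and obtain the phase boundary. Equation (\ref{main}) and the upper bound for general interactions are proved in \S\ref{s4}. The last section summarizes the results and their limitations.

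\section{Model and Method}\label{s2}

Let $\Lambda\subset\mathbb Z^d$ be a box with open boundaries and $E$ its set of bonds. We consider
\begin{equation}
\hat{\cal H}=-t\sum_{\langle i,j\rangle,\alpha}\big(c^\dagger_{i\alpha}c_{j\alpha}+{\rm h.c.}\big)+\sum_iV(a_{i1},\dots,a_{iN}),
\qquad a_{i\alpha}=2n_{i\alpha}-1,
\label{H}
\end{equation}
at temperature $T=1/\beta$, with $t>0$. A general real function $V$ includes arbitrary anisotropic interactions and chemical potentials. Our main concern is the half-filled attractive model,
\begin{equation}
V=-\frac U8\Big(\sum_\alpha a_\alpha\Big)^2=-U\sum_{\alpha<\alpha'}\big(n_\alpha-\tfrac12\big)\big(n_{\alpha'}-\tfrac12\big)+{\rm const},\qquad U>0 .
\label{V}
\end{equation}
Particle-hole transformations of some of the colors~\cite{Shiba} map it to models with interactions of both signs. For $N=3$, these include the line on which Ref.~\cite{YK} found the highest critical temperature.

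To detect the order in model (\ref{V}), we use
\begin{equation}
C_\Lambda(p,q)=(-1)^{p+q}\langle a_{p\alpha}a_{q\alpha'}\rangle_\Lambda,\qquad p\ne q,
\end{equation}
where $(-1)^p$ is the sublattice sign. All statements below hold for every pair $\alpha,\alpha'$. We call the system \emph{ordered} if $\liminf_{|p-q|\to\infty}\liminf_{\Lambda\uparrow\mathbb Z^d}C_\Lambda>0$. We call it \emph{paramagnetic} if $C_\Lambda$ decays exponentially in the graph distance $|p-q|$, uniformly in $\Lambda$. We define $T_{\max}(N)$ as the supremum of the temperatures at which the system is ordered for some $U$. The results are the same if ``ordered'' is replaced here by ``not paramagnetic.''

Our method is an expansion in the hopping, as in the rigorous work of Ueltschi~\cite{Ueltschi}, with the terms organized by color. Let $s\in[0,1]$ be imaginary time in units of $\beta$, and let $O_i$ be functions of the occupations at site $i$. A term in the Dyson series of ${\rm Tr}\,(\prod_iO_i)e^{-\beta\hat{\cal H}}$ is a set of hops $c^\dagger_{j\alpha}c_{i\alpha}$ at given times, each with weight $\beta t\,ds$. The term vanishes unless, at every mode $(i,\alpha)$, arrivals and departures alternate and are equal in number. The modes touched by hops, which we call active, then have definite periodic trajectories $a_{i\alpha}(s)$. The inactive modes are constant in time and are summed freely.

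We group the hops into \emph{loops}, the classes connected through common modes. Each loop has a single color. Hops are even operators and different loops involve different modes. The fermionic sign is thus a product of signs ${\rm sgn}(\ell)$, each depending on one loop $\ell$ only. With $Z_1=\sum_ae^{-\beta V(a)}$, we obtain
\begin{align}
\frac{{\rm Tr}\,(\prod_iO_i)e^{-\beta\hat{\cal H}}}{Z_1^{|\Lambda|}}
&=\sum_{k\ge0}\frac1{k!}\int\prod_{r=1}^k\mu(d\ell_r)\,{\rm sgn}(\ell_r)\prod_i\chi_if_i[O_i],\label{loop}\\
f_i[O]&=\frac1{Z_1}\sum_{\rm inactive}O(a_i(0))\exp\Big[-\beta\int_0^1V(a_i(s))\,ds\Big].\label{f}
\end{align}
Here $\mu$ sums over colors and bonds and integrates over times, with a factor $\beta t$ per hop. The factor $\chi_i$ is one if the loops through $i$ have distinct colors and zero otherwise. The series converges absolutely in finite volume.

Two bounds hold for any $V$. First, Jensen's inequality bounds the exponential in Eq.~(\ref{f}) by $\int_0^1e^{-\beta V(a_i(s))}ds$, so that
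\begin{equation}
|f_i[O]|\le\|O\|\,f_i[1],\qquad f_i[1]\le1 .
\label{jensen}
\end{equation}
Second, the hops of a loop form a connected directed multigraph with equal in- and out-degrees. They can be traversed as a closed walk starting from any site of the loop. Their number $n(\ell)$ is therefore even, the loop visits at most $n(\ell)$ sites, and
\begin{equation}
\mu\{\ell\ni i:\ n(\ell)=n\}\le N(2d)^{n-1}(\beta t)^n .
\label{count}
\end{equation}

We also use two groups of published results. The first is the Koteck\'y--Preiss (KP) theorem~\cite{KP}. Let $\Xi$ be the sum of $\prod\zeta(\gamma)$ over families of pairwise compatible polymers $\gamma$, and write $\gamma'\nsim\gamma$ for incompatibility (including $\gamma'=\gamma$). Suppose that functions $\psi,\psi'\ge0$ satisfy
\begin{equation}
\sum_{\gamma'\nsim\gamma}|\zeta(\gamma')|e^{\psi(\gamma')+\psi'(\gamma')}\le\psi(\gamma)\quad\text{for all }\gamma .
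\label{KP}
\end{equation}
Then $\Xi\ne0$ and $\ln\Xi=\sum_{\cal C}\Phi({\cal C})$, summed over clusters, that is, sets of polymers connected by incompatibility. Each $\Phi({\cal C})$ is an analytic function of the weights in ${\cal C}$, and $\sum_{{\cal C}\nsim\gamma}|\Phi({\cal C})|\exp\sum_{\gamma'\in{\cal C}}\psi'(\gamma')\le\psi(\gamma)$.

The second concerns the correlation $G_K(p,q)$ of the nearest-neighbor Ising ferromagnet on $\Lambda$, with free boundaries and coupling $K$. It increases with $K$~\cite{Ginibre}. For $d\ge2$ there is a critical coupling $K_c\in(0,\infty)$. If $K<K_c$, $G_K$ decays exponentially, uniformly in $\Lambda$~\cite{ABF}. If $K>K_c$, its infinite-volume limit tends to the squared spontaneous magnetization $M_I(K)^2>0$ as $|p-q|\to\infty$~\cite{Bodineau}.

\section{Phase transition between the paramagnetic state and the DW state}\label{s3}

We introduce
\begin{equation}
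\kappa=\frac{Nt^2}{T^2},\qquad x=\frac{NU}{4T},\qquad
h(y)=\frac{\tanh y}y-\frac1{\cosh^2y},\qquad h(0)=0 .
\end{equation}
Let $y=y(x)$ be the largest solution of $y=x\tanh y$, and set
\begin{equation}
m=\tanh y,\qquad K=\frac\kappa8\,h(y).
\label{K}
\end{equation}
For $x>1$ and large $N$, an isolated site has two states, with $\langle a_\alpha\rangle=\pm m$. We show that the hopping couples these states as Ising spins with coupling $K$.

\medskip\noindent{\bf Theorem 1.}
{\it Fix $d$, $\kappa_1>0$ and $\delta\in(0,1]$. There is $N_0$ such that, for all $N\ge N_0$, $U>0$, $\kappa\le\kappa_1$, $\Lambda$ and $p\ne q$,
\begin{gather}
|C_\Lambda(p,q)|\le4\,G_{K+\delta}(p,q),\label{up}\\
m^2G_{K-\delta}(p,q)\le C_\Lambda(p,q)\le m^2G_{K+\delta}(p,q)\qquad\text{if }K\ge\delta .\label{low}
\end{gather}
If $x$ is restricted to a compact set $I\subset(1,\infty)$, one may take $\delta=\delta_N=C'N^{-1/(8d)}$ for large $N$, where $C'$ depends only on $d$, $\kappa_1$ and $I$.}
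\medskip

The uniformity in $U$ is what will allow us to maximize over the interaction. The proof has four steps.

\emph{(i) Ising variables.}
Consider a site with $k$ active colors and trajectories $a_1(s),\dots,a_k(s)$. A bar denotes the time average. Put $A(s)=\sum_la_l(s)$ and $w=\overline{A^2}-\bar A^2\le k^2$, and let $S$ be the sum of the inactive $a_\alpha$. The exponent in Eq.~(\ref{f}) is $(x/2N)[(S+\bar A)^2+w]$. We linearize the square by the Hubbard--Stratonovich identity, with a Gaussian variable $Y$ of variance $x/N$. Summing over the inactive colors gives
\begin{equation}
f[1]=e^{xw/2N}\int\nu(dY)\prod_{l=1}^k\varphi(Y,\bar a_l),\qquad
\varphi(Y,\bar a)=\frac{e^{Y\bar a}}{2\cosh Y}.
\label{HS}
\end{equation}
Here $\nu$ is the probability measure proportional to $e^{-N\Omega(Y)}dY$, with $\Omega=Y^2/2x-\ln\cosh Y$. If $\alpha$ is inactive, $f[a_\alpha]$ is obtained by inserting $\tanh Y$ in the integral. We define $f^{\rm s}$ by inserting ${\rm sgn}\,Y$, so that $|f^{\rm s}|\le f[1]$.

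For $\sigma_i=\pm1$, set
\begin{equation}
f_i(\sigma_i)=f_i[1]+\sigma_i\Big\{f_i^{\rm s}+\lambda_i\big(f_i[a_{\alpha_i}]-mf_i^{\rm s}\big)\Big\}.
\label{fsigma}
\end{equation}
We take $\alpha_p=\alpha$ and $\alpha_q=\alpha'$, and $\lambda_i=0$ at all other sites, where $\alpha_i$ is arbitrary. For $0\le\lambda_p,\lambda_q\le\lambda_*$, we have $|f_i(\sigma_i)|\le Bf_i[1]\le B$ with $B=2+2\lambda_*$.

Let $W(\sigma)$ be the right-hand side of Eq.~(\ref{loop}) with $f_i(\sigma_i)$ in place of $f_i[O_i]$. It need not be positive, but its average over $\sigma$ equals ${\rm Tr}\,e^{-\beta\hat{\cal H}}/Z_1^{|\Lambda|}>0$ for all $\lambda_p,\lambda_q$. Define
\begin{equation}
G_W=(-1)^{p+q}\,\frac{\sum_\sigma\sigma_p\sigma_qW(\sigma)}{\sum_\sigma W(\sigma)} .
\end{equation}
We shall prove that
\begin{equation}
|G_W|\le G_{K+\delta},\qquad\text{and}\qquad G_W\ge G_{K-\delta}\ \text{ if }K\ge\delta .
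\label{goal}
\end{equation}

This implies Theorem 1. The choice $\lambda_p=\lambda_q=1/m$ gives $G_W=C_\Lambda/m^2$, and hence Eq.~(\ref{low}). Also, $f[a_\alpha]$ equals the braces in Eq.~(\ref{fsigma}) at $\lambda=1$ minus $(1-m)$ times the braces at $\lambda=0$. Thus $C_\Lambda$ is a combination of four quantities $G_W$ with coefficients of modulus at most one, which gives Eq.~(\ref{up}). Since $h\le m^2$, the condition $K\ge\delta$ implies $m^2\ge8\delta/\kappa_1$. We can therefore take $\lambda_*=\max\{1,(\kappa_1/8\delta)^{1/2}\}$. For the statement about $I$, we take $\lambda_*=\max_I(1/m)$.

\emph{(ii) Two-hop loops.}
We call a loop with two hops a \emph{dimer}, and any other loop \emph{long}. A dimer has sign $+1$. The dimers on one bond have total $\mu$-weight $\kappa$. Under the normalized weight, the color is uniform, and $\bar a$ is uniform on $[-1,1]$ at one end and opposite at the other. The sum over dimers in Eq.~(\ref{loop}) is therefore $e^{\kappa|E|}$ times the expectation $\mathbb E$ over independent Poisson processes on the bonds.

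At a site that is not visited by a long loop, we write
\begin{equation}
\chi_if_i(\sigma_i)=g_i+\Delta_i,\qquad g_i=\prod_{\text{dimers at }i}\varphi(\sigma_iy,\bar a)\in(0,1].
\label{Delta}
\end{equation}
Let $\eta^2$ be the supremum of $\mathbb E\Delta_i^2$ over $\Lambda$, $i$, $\sigma_i$, $\lambda_i\le\lambda_*$, $\kappa\le\kappa_1$ and $x>0$. We claim that $\eta\to0$ as $N\to\infty$, and that $\eta=O(N^{-1/2})$ if $x$ is restricted to $I$.

The number $k$ of dimers at $i$ is Poisson distributed with mean at most $2d\kappa_1$. We always have $|\Delta_i|\le B+1$, and $\Delta_i=0$ if $k=0$. The probability that two colors coincide, that one of them is $\alpha_i$, or that $k>N/4$ is at most $\mathbb E(k^2+4k)/N=O(1/N)$. Outside these events we use two estimates.

For bounded $x$, we use the evenness of $\nu$ to write
\[
e^{-xw/2N}f(\sigma)=\int\nu(dY)\prod_l\varphi(\sigma|Y|,\bar a_l)+\sigma\lambda\int\nu(dY)\,(\tanh Y-m\,{\rm sgn}\,Y)\prod_l\varphi(Y,\bar a_l).
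\]
Since $0<\varphi\le1$, $|\partial_Y\varphi|\le2$ and $|f(\sigma)|(1-e^{-xw/2N})\le Bxk^2/2N$, it follows that
\begin{equation}
|\Delta_i|\le(2k+\lambda_*)\,r_N+\frac{Bxk^2}{2N},\qquad r_N=\int\nu(dY)\,\big||Y|-y\big| .
\label{small}
\end{equation}
The global minima of $\Omega$ are at $\pm y(x)$, and $y(x)$ is continuous. Laplace's method thus gives $r_N\to0$ uniformly for $x\in[1/2,x_1]$, for any fixed $x_1$. For $x\le1/2$ we have $y=0$ and $Y\Omega'\ge Y^2$, and an integration by parts gives $r_N^2\le\int Y^2d\nu\le1/N$. On $I$, the curvature $\Omega''(y)=h(y)$ is bounded away from zero, so $r_N=O(N^{-1/2})$. This proves the claim for $I$.

For $x\ge4$ and $k\ge1$, we return to Eq.~(\ref{f}). The variable $\xi=1-|\bar a_1|$ is uniform on $[0,1]$, and $k-|\bar A|\ge\xi$. Hence the exponent satisfies
\[
\frac x{2N}\overline{(S+A)^2}\le\frac x{2N}(|S|+k)^2-\frac{x|S|\xi}N .
\]
Aligning the active colors with $S$ shows that $Z_1\ge\sum_{\rm inactive}e^{(x/2N)(|S|+k)^2}$. The terms with $|S|\ge N/2$ thus contribute at most $e^{-x\xi/2}$ to $f[1]$. For the other terms we use $|S|+k\le3N/4$ and $Z_1\ge e^{xN/2}$. They contribute at most $(2e^{-7x/32})^N\le2e^{-7x/32}$. Finally, $y\ge x/2$ gives $g_i\le e^{-y\xi}\le e^{-x\xi/2}$. Therefore
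\begin{equation}
|\Delta_i|\le(B+1)e^{-x\xi/2}+2Be^{-7x/32},
\label{large}
\end{equation}
whose mean square is $O(1/x)$. Using Eq.~(\ref{small}) for $x\le x_1$ and Eq.~(\ref{large}) for $x>x_1$, we find $\limsup_N\eta^2=O(1/x_1)$. Since $x_1$ is arbitrary, the claim follows.

\emph{(iii) Effective Ising model.}
If the long loops and the $\Delta_i$ are dropped, the bond $e=\langle i,j\rangle$ contributes $e^{\kappa J_e}$ to $W$, where
\begin{equation}
J_e=\int_{-1}^1\frac{d\bar a}2\,\varphi(\sigma_iy,\bar a)\,\varphi(\sigma_jy,-\bar a)=
\begin{cases}1/(4\cosh^2y),&\sigma_i=\sigma_j,\\[2pt] \tanh y/(4y),&\sigma_i=-\sigma_j.\end{cases}
\end{equation}
In terms of $b_e=-\sigma_i\sigma_j$, this reads $\kappa J_e={\rm const}+Kb_e$, with $K$ as in Eq.~(\ref{K}).

To control the remainder, we expand Eq.~(\ref{Delta}) at every site outside the long loops. We mark the sites that lie on a long loop or carry a factor $\Delta_i$. A polymer $\gamma$ is a connected component of the marked set, and $E(\gamma)$ denotes the bonds with at least one end in $\gamma$. Polymers are compatible when their sets $E(\gamma)$ are disjoint. Each long loop lies within one polymer, and $g_i$ factorizes over the bonds at $i$. The independence of the bonds then gives the exact identity
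\begin{equation}
W(\sigma)={\rm const}\times e^{K\sum_eb_e}\,\Xi,\qquad \Xi=\sum_{\text{compatible families}}\ \prod_\gamma\zeta(\gamma),
\label{W}
\end{equation}
with a positive constant and the real weights
\begin{equation}
\zeta(\gamma)=\prod_{e\in E(\gamma)}e^{\kappa(1-J_e)}\sum_{L\subset\gamma}\sum_{k\ge0}\frac1{k!}\int_{\cup_r\ell_r=L}\prod_{r=1}^k\mu(d\ell_r)\,{\rm sgn}(\ell_r)\;
\mathbb E\Big[\prod_{i\in L}\chi_if_i(\sigma_i)\prod_{i\in\gamma\setminus L}\Delta_i\ {\prod}'\varphi\Big].
\end{equation}
The integral is over long loops whose sites cover exactly $L$. The primed product contains the factor $\varphi(\sigma_jy,\bar a)$ for each dimer joining $\gamma$ to a site $j\notin\gamma$.

Sites on the same sublattice share no bond, so their $\Delta_i$ are independent. The Schwarz inequality between the two sublattices gives $\mathbb E\prod_{i\in\gamma\setminus L}|\Delta_i|\le\eta^{|\gamma\setminus L|}$. Next put $R=N^{1/4}/(8d^2\kappa_1)^{1/2}$, which exceeds one for large $N$. Then $(2d\beta tR)^2\le1/(2\sqrt N)$, and Eq.~(\ref{count}) gives
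\[
\int_{{\rm long}\ \ell\ni i}R^{n(\ell)}\mu(d\ell)\le N\sum_{n=4,6,\dots}(2d\beta tR)^n\le1 .
\]
Loops covering $L$ have at least $|L|$ hops in total. Their total $\mu$-weight is thus at most $R^{-|L|}e^{|L|}$. Summing over $L$, we obtain
\begin{equation}
|\zeta(\gamma)|\le\epsilon^{|\gamma|},\qquad\epsilon=e^{2d\kappa_1}\Big(\eta+\frac{eB}R\Big).
\label{eps}
\end{equation}
By step (ii), $\epsilon\to0$ as $N\to\infty$, and $\epsilon=O(N^{-1/4})$ for $x\in I$.

The weight $\zeta(\gamma)$ is even under a global spin flip. Indeed, reversing the direction of every hop preserves $\mu$, and by Eq.~(\ref{fsigma}) it has the same effect on the site factors as $\sigma\to-\sigma$. It also preserves ${\rm sgn}(\ell)$, because the transformation $c_{i\alpha}\to(-1)^ic_{i\alpha}^\dagger$ maps $c_{j\alpha}^\dagger c_{i\alpha}$ to $c_{i\alpha}^\dagger c_{j\alpha}$. Consequently, $\zeta(\gamma)$ can be expressed through the $b_e$ on a fixed spanning tree of $E(\gamma)$. This defines $\Xi(b)$ for all $b\in\{\pm1\}^E$, with Eq.~(\ref{eps}) still valid.

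\emph{(iv) Comparison with the Ising ferromagnet.}
The coupling $K$ may be close to $K_c$, where neither a high- nor a low-temperature expansion applies. We instead absorb $\Xi$ into a small part $\delta$ of the coupling. Put $\theta=\tanh\delta$ and suppose that
\begin{equation}
8e\,d^2(d+1)\,\epsilon\le\theta^{2d}.
\label{cond}
\end{equation}
This holds for fixed $\delta$ and large $N$. For $x\in I$ it holds with $\delta=C'N^{-1/(8d)}$. We claim that, for any signs $\rho_e=\pm1$, the function
\begin{equation}
F_\rho(b)=e^{\delta\sum_eb_e}\,\Xi(b\rho)
\end{equation}
is a multilinear polynomial in the $b_e$ with positive coefficients.

Since $e^{\delta b_e}=\cosh\delta\,(1+\theta b_e)$, the coefficient of $\prod_{e\in\omega}b_e$ is $(\cosh\delta)^{|E|}\theta^{|\omega|}{\cal L}[\Xi(b\rho)]$. Here ${\cal L}$ sums over each $b_e=\pm1$ with weight $(1+b_e/\theta)/2$ for $e\in\omega$, and with weight $(1+\theta b_e)/2$ for $e\notin\omega$. On each bond these weights sum to one, and their moduli sum to at most $1/\theta$. Compatible polymers depend on disjoint sets of bonds. Hence ${\cal L}[\Xi]$ is again a polymer partition function, with real weights bounded by $(\epsilon\theta^{-2d})^{|\gamma|}$.

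A given site belongs to at most $(2d)^{2n}$ connected sets of $n$ sites, as is seen by walking around a spanning tree. A polymer incompatible with $\gamma$ must contain one of at most $(2d+1)|\gamma|$ sites. By Eq.~(\ref{cond}),
\[
(2d+1)\sum_{n\ge1}\big(4d^2e\,\epsilon\,\theta^{-2d}\big)^n\le1,
\]
so Eq.~(\ref{KP}) holds with $\psi=|\gamma|$ and $\psi'=0$. It continues to hold when all weights are scaled continuously to zero. Along this path ${\cal L}[\Xi]$ is real and nonzero, and it ends at one. It is therefore positive, which proves the claim.

We now use Ginibre's method of duplicated variables~\cite{Ginibre}. Redefine $\sigma_i\to(-1)^i\sigma_i$, so that $b_e=\sigma_i\sigma_j$. For two weights $P,P'$, put $\sigma_i'=\sigma_i\rho_i$ and $\rho_e=\rho_i\rho_j$. Then
\begin{equation}
\sum_{\sigma,\sigma'}(\sigma_p\sigma_q\pm\sigma_p'\sigma_q')P(\sigma)P'(\sigma')
=\sum_\rho(1\pm\rho_p\rho_q)\sum_\sigma\sigma_p\sigma_q\,P(\sigma)P'(\sigma\rho).
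\label{dup}
\end{equation}
For $P=e^{(K+\delta)\sum b_e}$ and $P'=W$, the last product is proportional to $e^{K\sum b_e(1+\rho_e)}F_\rho(b)$. For $P=W$ and $P'=e^{(K-\delta)\sum b_e}$ with $K\ge\delta$, it is proportional to $e^{(K-\delta)\sum b_e(1+\rho_e)}F_1(b)$. In both cases it is a polynomial in the spins with nonnegative coefficients, so Eq.~(\ref{dup}) is nonnegative. Dividing by the positive normalizations gives Eq.~(\ref{goal}). This completes the proof of Theorem 1. \hfill$\square$

\medskip
We can now determine the phase diagram in the scaled variables
\begin{equation}
u=\frac{U\sqrt N}t,\qquad\tau=\frac T{t\sqrt N},
\end{equation}
for which $x=u/4\tau$ and $\kappa=1/\tau^2$. The condition $K=K_c$ defines the curve
\begin{equation}
\tau_c=\sqrt{\frac{h(y)}{8K_c}},\qquad u=4\tau_c\,y\coth y,\qquad0<y<\infty .
\label{curve}
\end{equation}
For $x>1$, we have $K=2x^2h/u^2$, and $x^2h=y\coth y-(y/\sinh y)^2$ increases strictly from $0$ to $\infty$. Equation (\ref{curve}) thus defines a continuous function $\tau_c(u)$, which tends to zero as $u\to0$ and as $u\to\infty$. Moreover, $K>K_c$ for $\tau<\tau_c(u)$ and $K<K_c$ for $\tau>\tau_c(u)$.

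\medskip\noindent{\bf Theorem 2.}
{\it Let $d\ge2$ and $\epsilon_0>0$. For all sufficiently large $N$ and all $U>0$, the system is paramagnetic if $\tau\ge\tau_c(u)+\epsilon_0$, and ordered if $\epsilon_0\le\tau\le\tau_c(u)-\epsilon_0$.}
\medskip

To prove this, note that $h$ is bounded and vanishes at infinity. Hence $K(u,\tau)$ extends continuously to the compact set $[0,\infty]\times[\epsilon_0,\infty]$. The two regions in the theorem are closed subsets of it, on which $K<K_c$ and $K>K_c$, respectively. On both, $|K-K_c|\ge2\delta$ for some $\delta\in(0,1]$. Theorem 1 with $\kappa_1=\epsilon_0^{-2}$ and the Ising results of \S\ref{s2} give the assertion. \hfill$\square$

\medskip
The boundary interpolates between $T_c\simeq NU/4$ at small $u$ and $T_c\simeq t^2/(2K_cU)$ at large $u$. These match the weak- and strong-coupling scalings discussed in Refs.~\cite{KY,Herviou}. Equation (\ref{low}) also fixes the order parameter. On the square lattice, where $M_I$ is known~\cite{Onsager}, the large-distance value of $C_\Lambda$ at fixed $u$ and $\tau<\tau_c(u)$ tends to $m^2(1-\sinh^{-4}2K)^{1/4}$ as $N\to\infty$.

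\section{Critical temperatures for a large number of components}\label{s4}

The top of the boundary (\ref{curve}) is set by the maximum of $h$. The equation $h'(y)=0$ is equivalent to
\begin{equation}
\frac{\sinh2y-2y}{2y^3}\cdot\frac y{\tanh y}=2 .
\end{equation}
Both factors increase, and their product runs from $2/3$ to $\infty$. There is thus a unique maximum, at $y_*\approx1.639$, with $h_*\approx0.4257$ and $x_*=y_*\coth y_*\approx1.767$.

\medskip\noindent{\bf Theorem 3.}
{\it For $d\ge2$, we have $T_{\max}(N)=c_d\,t\sqrt N\,[1+O(N^{-1/(8d)})]$, where $c_d=\sqrt{h_*/8K_c}$. If the system is ordered at interactions $U_N$ and temperatures $T_N$ with $T_N/T_{\max}(N)\to1$, then $U_N\sqrt N/t\to u_*=4c_dx_*$.}
\medskip

For the proof, take $\kappa_1=16K_c/h_*$ and $I=\{x:h(y(x))\ge h_*/4\}$, which is a compact subset of $(1,\infty)$. If $x\notin I$ and $\kappa\le\kappa_1$, then $K\le K_c/2$. Theorem 1 with $\delta=K_c/4$ shows that the system is then paramagnetic for large $N$. For $x\in I$, we apply Theorem 1 with $\delta=\delta_N$. If $\kappa h_*/8\le K_c-2\delta_N$, then $K+\delta_N<K_c$, and the system is paramagnetic for every $U$. If $\kappa h_*/8=K_c+2\delta_N$, we choose $U$ so that $x=x_*$. Then $K-\delta_N>K_c$, and the system is ordered. Hence
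\begin{equation}
\Big|\frac{Nt^2h_*}{8T_{\max}^2}-K_c\Big|\le2\delta_N ,
\end{equation}
which is the first assertion. The second follows from Theorem 2, because $\tau_c(u)$ attains its maximum only at $u_*$ and vanishes at both ends. \hfill$\square$

\medskip
On the square lattice, $K_c=\frac12\ln(1+\sqrt2)$~\cite{Onsager}. For the cubic lattice we use the published estimate $K_c\approx0.22165$~\cite{Ferrenberg}. The maximum and its location are then
\begin{align}
d=2:&\qquad T_{\max}\simeq0.3475\,t\sqrt N\quad\text{at}\quad U\simeq2.46\,t/\sqrt N,\\
d=3:&\qquad T_{\max}\simeq0.490\,t\sqrt N\quad\text{at}\quad U\simeq3.46\,t/\sqrt N .
\end{align}
Thus $T_{\max}$ is unbounded, and the interaction needed to reach it decreases with $N$. For large $N$, Theorem 3 also gives $T_{\max}(N')>T_{\max}(N)$ whenever $N'/N-1$ exceeds a constant times $N^{-1/(8d)}$.

To compare with DMFT, we let $d\to\infty$ in the constant $c_d$, using $2dK_c\to1$~\cite{FSS}. Matching the second moment of a semicircular band of half-width $D$ gives $D^2=8dt^2$, and so $T_{\max}\simeq0.115\,D\sqrt N$. At $N=6$ this is $0.28D$, whereas Ref.~\cite{YK} found about $0.22D$. The asymptotic formula gives the right scale there, but it is not yet accurate.

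It remains to ask whether other interactions, such as anisotropic ones, could give faster growth. The following bound excludes this for every $N$.

\medskip\noindent{\bf Theorem 4.}
{\it Let $V$ in Eq.~(\ref{H}) be arbitrary, and let $O_p,O_q'$ be functions of the occupations at sites $p\ne q$, with norms at most one. If
\begin{equation}
T\ge5t\sqrt{d(N+d)},
\label{univ}
\end{equation}
then $|\langle O_pO'_q\rangle-\langle O_p\rangle\langle O'_q\rangle|\le313\,e^{-|p-q|/10}$ in every box $\Lambda$.}
\medskip

A high-temperature region independent of the interaction was established by Ueltschi~\cite{Ueltschi}. The new point is the dependence on $N$: estimating the hopping by its operator norm would require $T$ of order $Nt$.

To prove Theorem 4, we apply Eq.~(\ref{loop}) to ${\cal Z}(z,z')={\rm Tr}\,(1+zO_p)(1+z'O_q')e^{-\beta\hat{\cal H}}$ with $|z|,|z'|\le1/25$, and divide by its value at $t=0$. The site factors then equal one at unvisited sites. By Eq.~(\ref{jensen}), they are bounded by $13/12$ elsewhere. We group the loops into families connected through common sites. This gives a gas of disjoint site sets $X$ with weights $\zeta(X)$.

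For $i\in\Lambda'\subset\Lambda$, let $Q_i(\Lambda')-1$ be the total $\mu$-weight of the connected families in $\Lambda'$ that contain $i$, each multiplied by $2^{|X|-1}$. We show that $Q_i\le5/4$ by induction on $|\Lambda'|$, the case of one site being trivial. Remove the loops through $i$. The remaining loops form connected families in $\Lambda'\setminus\{i\}$, each touching a site of the removed loops. We assign each family to the first such site in a fixed ordering. Distinct families receive distinct sites, so each site $j\ne i$ of the removed loops contributes at most $2Q_j(\Lambda'\setminus\{i\})\le5/2$. With Eqs.~(\ref{count}) and (\ref{univ}), this yields
\begin{equation}
Q_i(\Lambda')\le\exp\int_{\ell\ni i}\Big(\frac52\Big)^{n(\ell)-1}\mu(d\ell)
\le\exp\frac{5dN\beta^2t^2}{1-25d^2\beta^2t^2}\le e^{1/5}<\frac54 .
\end{equation}

Since $\frac{13}{12}e^{3/5}<2$, we obtain $\sum_{X\ni i}|\zeta(X)|e^{3|X|/5}\le2(Q_i-1)\le1/2$. This implies Eq.~(\ref{KP}) with $\psi=|X|/2$ and $\psi'=|X|/10$, where single sites are included as polymers of weight zero. The connected correlation is $\partial_z\partial_{z'}\ln{\cal Z}$ at the origin, and only clusters containing both $p$ and $q$ contribute to it. Such clusters have total size at least $|p-q|$, so by the KP theorem their sum is at most $\frac12e^{-|p-q|/10}$. Cauchy's estimate supplies a factor $25^2$ and completes the proof. \hfill$\square$

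\medskip
Theorem 4 covers the color density-wave and color-selective antiferromagnetic orders of Refs.~\cite{Miyatake,YK}. Together with Theorem 3, it shows that the attractive SU($N$) model has the highest possible density-ordering temperature among the models (\ref{H}), up to a factor that stays bounded as $N\to\infty$.

\section{Conclusion}

We have proved that the maximum DW critical temperature of the half-filled attractive Hubbard model grows as $c_d\,t\sqrt N$ in every dimension $d\ge2$, and we have determined $c_d$, the optimal interaction and the limiting phase boundary. The increase seen in DMFT for $N\le6$ thus occurs in two and three dimensions at large $N$, and it does not saturate. No on-site density interaction can improve the exponent $1/2$.

Theorems 1--3 are asymptotic. We have not made the threshold in $N$ explicit, and we do not expect the error exponent $1/(8d)$ to be optimal. They therefore give neither $T_{\max}$ at $N=6$ or $10$ nor monotonicity at every step $N\to N+1$. It also remains open whether another interaction can raise the prefactor $c_d$.

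\end{document}
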